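# Grouped variable importance with fully grown random forests and application to variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The out-of-bag permutation importance is studied for Breiman's random forest with bootstrap samples, empirical CART splits and a fixed node size. The model is sparse and high-dimensional, and the relevant predictors may be dependent. First, the limit of the importance of a group of variables is identified. It is the theoretical permutation importance plus the change in mean conditional variance caused by the permutation. The proof shows that a fully grown tree behaves like a random draw from the conditional law of the response. Second, consequences for variable selection are derived. The importance is consistent in homoscedastic regression. In binary classification it is inconsistent in general, and in the linear case it converges to twice Pratt's product measure. A relevant variable can then have a negative limit, so that recursive feature elimination removes it before any noise variable.

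## 1. Introduction

The permutation importance of Breiman (2001) is a standard tool for choosing among many predictors (Díaz-Uriarte and Alvarez de Andrés, 2006; Genuer et al., 2010). Gregorutti et al. (2015) extended it to groups of variables. They combined it with the recursive feature elimination of Guyon et al. (2002) to select functional predictors from their wavelet coefficients. Their theory concerns a theoretical importance, defined through the regression function. Whether Breiman's forest estimates this quantity was left as an open problem by Gregorutti et al. (2017). The question matters most for correlated predictors, where the empirical measure is hard to interpret (Strobl et al., 2008; Hooker et al., 2021).

The known answers modify the procedure or assume the convergence of the forest. Ishwaran (2007) simplifies the permutation step. Zhu et al. (2015) and Ramosaj and Pauly (2019) assume independent predictors and a convergent forest. Wang et al. (2026) prove concentration of the importance around its expectation for small subsamples. The closest result is due to Bénard et al. (2022), who prove convergence to the theoretical importance under dependence. They work in fixed dimension with independent noise, and use subsamples of size $a_n$ and trees with $o(a_n/\log^9a_n)$ leaves, so that each tree is consistent. The trees used in practice are fully grown and fit the noise. Even their average is inconsistent with one covariate (Chetverikov et al., 2026). To our knowledge, no limit is known for the importance computed from such trees with dependent predictors.

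Our first contribution is this limit, in a sparse model whose dimension is at least a positive power of the sample size. The algorithm is not modified, and the number of variables tried at a node is a fixed fraction of the dimension, as in the regression default. The limit is
$$\mathcal I^\star(\mathbf X_J)=\mathcal I(\mathbf X_J)+\mathbb E\,\sigma^2(\mathbf X_{(J)})-\mathbb E\,\sigma^2(\mathbf X),$$
where $\mathcal I$ is the theoretical importance, $\sigma^2$ is the conditional variance and $\mathbf X_{(J)}$ is the permuted vector. It follows from a theorem on a single tree: its prediction at a new point is asymptotically distributed like a new response. This is the behaviour of the nearest neighbour rule (Cover and Hart, 1967). The analogy between that rule and interpolating trees has been noted before (Curth et al., 2024). The difficulty in proving the theorem is that every cut is chosen to fit the responses.

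Our second contribution concerns selection. For homoscedastic regression, the theoretical formulas of Gregorutti et al. (2015, 2017) do describe the algorithm. For binary responses they do not in general. The limit can be negative for a relevant variable, and recursive feature elimination is then inconsistent.

Section 2 presents the model and the two theorems. Section 3 applies them to variable selection. The proofs of the theorems are given in the appendices.

## 2. The grouped variable importance of fully grown trees

Let $Y\in[0,1]$ and $\mathbf X=(X_1,\dots,X_p)$. Write $f(\mathbf x)=\mathbb E[Y\mid\mathbf X=\mathbf x]$ and $\sigma^2(\mathbf x)=\operatorname{Var}(Y\mid\mathbf X=\mathbf x)$. For $J\subset\{1,\dots,p\}$, let $\mathbf X_{(J)}$ be $\mathbf X$ with the block $\mathbf X_J$ replaced by a copy independent of $(\mathbf X,Y)$. The theoretical importance is
$$\mathcal I(\mathbf X_J)=\mathbb E(Y-f(\mathbf X_{(J)}))^2-\mathbb E(Y-f(\mathbf X))^2=\mathbb E(f(\mathbf X)-f(\mathbf X_{(J)}))^2 .$$

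### 2.1. Random forests and the empirical importance

We observe $n$ independent copies of $(\mathbf X,Y)$. A tree $T$ is grown on a bootstrap sample of size $n$. Observation $i$ appears $w_i$ times, and is *in-bag* if $w_i\ge1$. For a set $A$ of in-bag points, let $N_A$ be their number and $W_A$ their total weight. Let $\bar Y_A$ and $V_A$ be the weighted mean and variance of their responses. Splitting $A$ into $S$ and $A\setminus S$ reduces the sum of squares by the *gain*
$$\Gamma_A(S)=\frac{W_A}{W_SW_{A\setminus S}}\Big(\sum_{i\in S}w_i(Y_i-\bar Y_A)\Big)^2 .$$

Fix a node size $n_0\ge1$. A node is a leaf if $W_A\le n_0$ or if all its responses are equal, and it then predicts $\bar Y_A$. Otherwise an ordered list $\Theta_A$ of $q$ distinct variables is drawn uniformly, and the cut of largest gain along these variables is made. Ties go to the earliest variable in the list, then to the leftmost cut. The threshold is the midpoint of the two neighbouring in-bag values.

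For each of $M\ge1$ trees, the block $\mathbf X_J$ is permuted uniformly among the out-of-bag observations, and the increase in mean squared error on these observations is computed. The average over the trees is $\hat{\mathcal I}(\mathbf X_J)$. This is the estimator of Gregorutti et al. (2015), and for a single variable it is the Breiman–Cutler importance. If $Y$ is binary and $n_0=1$, it is the mean decrease in accuracy of a classification forest with Gini splits.

### 2.2. The model

The *core variables* are $\mathbf Z=(X_1,\dots,X_s)$ and the *noise variables* are $X_{s+1},\dots,X_p$. The law of $(\mathbf Z,Y)$ is fixed, while $p$, $q$ and $M$ depend on $n$.

**(A1)** Every variable has a continuous distribution function. The noise variables are independent of each other and of $(\mathbf Z,Y)$. For some $a,\gamma>0$, we have $p\ge n^a$, $\log p=o(n)$ and $q\ge\gamma p$.

**(A2)** Given $\mathbf Z=\mathbf z$, the response has a density $g(\cdot\mid\mathbf z)\le C_0$ with respect to $\nu$. Here $\nu$ is either Lebesgue measure on $[0,1]$ or the uniform law on a finite subset of $[0,1]$.

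The core variables may be dependent, and some may be irrelevant. Wavelet coefficients of curves observed in Gaussian white noise have the independence structure of (A1) when the random part of the signal is carried by $s$ coefficients.

A greedy tree must also be able to see the signal. For a box $B\subset\mathbb R^s$ of positive probability, let $g(\cdot\mid B)$ be the density of $Y$ given $\mathbf Z\in B$. With expectations and variances taken conditionally on $\mathbf Z\in B$, put
$$\tau(B)=\mathbb E_B\|g(\cdot\mid\mathbf Z)-g(\cdot\mid B)\|_{L^1(\nu)},\qquad \Delta(B)=\sup_{j\le s,\ t}\operatorname{Var}_B\big(\mathbb E_B[Y\mid \mathbf 1\{X_j\le t\}]\big).$$

**(A3)** For every $\eta>0$ there is $\delta>0$ such that $\tau(B)\ge\eta$ implies $\Delta(B)\ge\delta$.

This is a qualitative analogue of the sufficient impurity decrease condition of Chi et al. (2022). It holds in generalized additive models, whatever the dependence among the core variables.

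**Proposition 1.** *Let $g(\cdot\mid\mathbf z)=g_{\theta(\mathbf z)}$, where $\theta(\mathbf z)=\sum_j\theta_j(z_j)$ and each $\theta_j$ has bounded variation. Suppose that, on a compact interval containing the values of $\theta$, the map $t\mapsto g_t$ is continuous into $L^1(\nu)$ and the mean of $g_t$ is strictly increasing. Then (A3) holds.*

Examples are additive regression with a bounded, compactly supported noise density, and additive logistic regression.

### 2.3. The limit of the importance

Call a group $J$ *admissible* if the law of $\mathbf Z_{(J)}$, the core part of $\mathbf X_{(J)}$, is absolutely continuous with respect to that of $\mathbf Z$. This ensures that $f(\mathbf X_{(J)})$ is determined by the law of the data. Every group is admissible when $\mathbf Z$ has a positive density on a box that carries its law.

**Theorem 1.** *Assume (A1)–(A3). Let $\mathcal J_n$ be a family of admissible groups with $\log|\mathcal J_n|=o(n)$. For any number of trees,*
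$$\mathbb E\max_{J\in\mathcal J_n}\big|\hat{\mathcal I}(\mathbf X_J)-\mathcal I^\star(\mathbf X_J)\big|\longrightarrow0,$$
*where*
$$\mathcal I^\star(\mathbf X_J)=\mathcal I(\mathbf X_J)+\mathbb E\,\sigma^2(\mathbf X_{(J)})-\mathbb E\,\sigma^2(\mathbf X).$$

The extra term does not decrease with $M$, because the errors are computed tree by tree. It also does not depend on $n_0$. The next result explains it.

**Theorem 2.** *Assume (A1)–(A3). For every function $\psi$ with $\mathbb E|\psi(\mathbf Z)|<\infty$ and every continuous $\varphi$ on $[0,1]$,*
$$\int\psi(\mathbf z)\,\varphi(T(\mathbf x))\,P_{\mathbf X}(d\mathbf x)\longrightarrow\mathbb E[\psi(\mathbf Z)\varphi(Y)]\quad\text{in }L^1 .$$

So a tree adds to $f(\mathbf x)$ a noise of variance $\sigma^2(\mathbf x)$, and the permutation changes the points at which this noise is sampled. In particular, the risk of one tree converges to twice the Bayes quadratic risk.

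Uniform laws of large numbers for trees charge about $\log(np)$ for each split. They apply to trees with $o(n/\log(np))$ leaves, which cannot fit noisy responses exactly. The proof of Theorem 2 uses greediness to reduce the average charge to $O(\log\log(np))$.

## 3. Application to variable selection

Throughout this section, (A1)–(A3) hold and all groups are admissible.

### 3.1. Regression

The following statements are immediate from Theorem 1.

**Corollary 1.**

1. *For a fixed group $J$, $\hat{\mathcal I}(\mathbf X_J)$ is consistent for $\mathcal I(\mathbf X_J)$ if and only if $\mathbb E\sigma^2(\mathbf X_{(J)})=\mathbb E\sigma^2(\mathbf X)$. This holds if $\sigma^2$ is constant, or if $\mathbf X_J$ is independent of the other predictors.*
2. *If the conditional law of $Y$ does not depend on $\mathbf X_J$, then $\hat{\mathcal I}(\mathbf X_J)\to0$, even when $\mathbf X_J$ is correlated with relevant variables.*
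3. *Let $\sigma^2$ be constant and partition the variables into groups. With probability tending to one, all groups with $\mathcal I>0$ are ranked above all other groups.*

In the homoscedastic additive model $f=f_J+f_{\bar J}$, the limit is therefore $2\operatorname{Var}f_J(\mathbf X_J)$, the value computed by Gregorutti et al. (2015).

### 3.2. Binary classification and recursive feature elimination

A binary response with nonconstant $f(1-f)$ is heteroscedastic, and the conclusion changes.

**Corollary 2.** *If $Y\in\{0,1\}$, then*
$$\mathcal I^\star(\mathbf X_J)=\mathbb E\big[(2f(\mathbf X)-1)(f(\mathbf X)-f(\mathbf X_{(J)}))\big].$$
*If moreover $f(\mathbf x)=f_J(\mathbf x_J)+f_{\bar J}(\mathbf x_{\bar J})$, then*
$$\mathcal I^\star(\mathbf X_J)=2\operatorname{Cov}(Y,f_J(\mathbf X_J)).$$

*Proof.* Substitute $\sigma^2=f(1-f)$ in Theorem 1. In the additive case, $f(\mathbf X)-f(\mathbf X_{(J)})$ is $f_J(\mathbf X_J)$ minus an independent copy. ∎

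For $f(\mathbf x)=\beta_0+\sum_j\beta_jx_j$, the limit is $2\beta_j\operatorname{Cov}(X_j,Y)$, while the theoretical importance is $2\beta_j^2\operatorname{Var}X_j$. The former is twice the unnormalized product measure of Pratt (1987). These limits sum to $2\operatorname{Var}f(\mathbf X)$. The limit for a group is the sum of the individual limits under any correlation, which is not true of $\mathcal I$. A variable whose coefficient and marginal covariance have opposite signs has a negative limit.

Recursive feature elimination repeatedly removes the variable of smallest importance and refits the forest. It then chooses one of the nested models obtained.

**Corollary 3.** *Let $(X_1,X_2)$ have density $(1+x_1x_2)/4$ on $[-1,1]^2$, and let*
$$\mathbb P(Y=1\mid\mathbf X)=\tfrac12+\tfrac1{14}(6X_1-X_2).$$
*Then $\mathcal I(X_2)=1/294$, but $\hat{\mathcal I}(X_2)\to-1/294$. With probability tending to one, recursive feature elimination removes $X_2$ first, before all $p-2$ noise variables. The true set $\{X_1,X_2\}$ is then not among the nested models.*

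*Proof.* Proposition 1 gives (A3). We have $\operatorname{Var}X_j=1/3$ and $\operatorname{Cov}(X_1,X_2)=1/9$. Corollary 2 gives $\mathcal I^\star(X_1)=17/147$, $\mathcal I^\star(X_2)=-1/294$ and $\mathcal I^\star(X_j)=0$ for $j>2$. By Theorem 1, the convergence is uniform in $j$. ∎

Here $X_2$ enters the Bayes classifier, and the permutation never leaves the support of the data. The failure comes from the depth of the trees rather than from extrapolation.

## 4. Conclusion

We have found the limit of the grouped permutation importance for fully grown forests in a sparse high-dimensional model. It equals the theoretical importance exactly when the permutation preserves the mean conditional variance. Otherwise even its sign can be wrong, and backward elimination can discard a relevant variable at its first step.

The results have several limits. They do not cover fixed $p$, unbounded responses or dependent noise variables. The condition $q\ge\gamma p$ includes $q=p/3$ and $q=p$, but not the classification default $q=\sqrt p$. Assumption (A3) excludes pure interactions, which are known to be hard for greedy trees in high dimension (Tan et al., 2024).

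## Appendix A. Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** The first step is the total variation argument of Klusowski and Tian (2024). Write each $\theta_j$ as an integral of step functions. Since $|\operatorname{Cov}_B(f,\mathbf 1\{X_j\le t\})|\le\sqrt{\Delta(B)}/2$, we get
$$\operatorname{Cov}_B(f,\theta)\le\tfrac12\sqrt{\Delta(B)}\sum_j\mathrm{TV}(\theta_j).$$

Let $\theta,\theta'$ be independent copies of $\theta(\mathbf Z)$ given $\mathbf Z\in B$. Choose $u>0$ such that $|t-t'|\le u$ implies $\|g_t-g_{t'}\|_1\le\eta/2$. As $\tau(B)\le\mathbb E\|g_\theta-g_{\theta'}\|_1$, the inequality $\tau(B)\ge\eta$ gives $\mathbb P(|\theta-\theta'|>u)\ge\eta/4$. On this event the two means differ by at least some $b>0$, which depends only on $u$. By monotonicity of the mean, $\operatorname{Cov}_B(f,\theta)\ge ub\eta/8$. ∎

**Proof of Theorem 1, given Theorem 2.** The trees are identically distributed, so it suffices to take $M=1$. Put
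$$R_T(J)=\mathbb E[(Y-T(\mathbf X_{(J)}))^2\mid T],$$
where $(\mathbf X,Y)$ is a new observation. By (A1), $R_T(J)$ depends on $J$ only through $J\cap\{1,\dots,s\}$, for which there are finitely many possibilities.

Let $\psi$ be the density of the law of $\mathbf Z_{(J)}$ with respect to that of $\mathbf Z$, and let $b(\mathbf z)=\mathbb E[Y\mid\mathbf Z_{(J)}=\mathbf z]$. Theorem 2 gives
$$R_T(J)=\mathbb EY^2-2\int\psi bT\,dP_{\mathbf X}+\int\psi T^2\,dP_{\mathbf X}\longrightarrow\mathbb E(Y-f(\mathbf X_{(J)}))^2+\mathbb E\sigma^2(\mathbf X_{(J)}).$$
Hence $R_T(J)-R_T(\emptyset)\to\mathcal I^\star(\mathbf X_J)$, uniformly in $J$.

With probability tending to one there are $n'\ge n/4$ out-of-bag points. Condition on the weights, the tree and the permutation, and let $k$ be the number of fixed points of the permutation. Then $\hat{\mathcal I}(\mathbf X_J)$ has mean $(1-k/n')(R_T(J)-R_T(\emptyset))$. It changes by at most $3/n'$ when one out-of-bag observation changes. McDiarmid's inequality, the bound $\mathbb P(k\ge r)\le1/r!$ and a union bound over $\mathcal J_n$ give uniform convergence in probability. All quantities are bounded, so the convergence holds in $L^1$. ∎

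## Appendix B. Proof of Theorem 2

### B.1. Notation

Put $L=\log(np)$. By (A1), $L\asymp\log p$ and $L=o(n)$. We write w.h.p. for "with probability tending to one". Constants may depend on the model, on $n_0$, and on the fixed parameters $\varepsilon,\zeta\in(0,1)$ used below.

Distinct nodes have distinct in-bag sets. We may therefore draw the lists $\Theta_A$ in advance, independently for all subsets $A$ of $\{1,\dots,n\}$.

Let $N$ be the number of in-bag points, so that $N\ge n/2$ w.h.p. As in Vapnik and Chervonenkis (1971), draw $N$ independent *test points* from $P_{\mathbf X}$. Together with the in-bag points they form the *pooled sample*. If a set $A$ contains $N_A$ in-bag points and $N'_A$ test points, write $|A|=N_A+N'_A$. Gains and lists depend only on the in-bag part of a set.

For each variable, the quantiles of orders $k/(n^3p)$ form a *grid*. W.h.p., for every variable, any two pooled values are separated by a grid point. We replace each threshold of the tree by a grid point that divides the pooled node in the same way. Nodes are then grid boxes. For such a box, $\tau$ and $\Delta$ refer to its core part.

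Hoeffding's inequality and a union bound give the following fact. For the weighted average, apply them twice, once to the sample and once to the bootstrap draws.

**(U)** Over any deterministic family of $e^{o(n)}$ functions with values in $[0,1]$, the weighted in-bag average, the unweighted in-bag average and the test average converge uniformly in probability to the expectation.

### B.2. Four lemmas

Let $\Pi_t$ be the partition formed by the nodes of depth $t$ and the leaves of smaller depth.

**Lemma 1.** *There are a constant $h$ and deterministic depths $t_n<h$ such that $\Pi=\Pi_{t_n}$ satisfies*
$$\sum_{C\in\Pi}P_{\mathbf X}(C)\,\tau(C)\le\zeta^2\tag{1}$$
*with probability at least $1-\zeta-o(1)$.*

*Proof.* Fix $h$. There are $e^{O(L)}$ grid boxes with at most $h$ faces. A gain divided by $n$ is a signed sum of three terms $x^2/y$, where $0\le x\le y$ are weighted averages, and $x^2/y$ is Lipschitz on this domain. By (U), at each node $A$ of depth less than $h$, the best core cut has gain at least $n(P_{\mathbf X}(A)\Delta(A)-o_P(1))$.

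Given the data and the lists of the ancestors, the variable of this cut belongs to $\Theta_A$ with probability at least $\gamma$. At a leaf all gains are at most $n_0$. The gains of the whole tree sum to at most $n$. Therefore
$$\gamma\sum_{t<h}\mathbb E\sum_{A\in\Pi_t}P_{\mathbf X}(A)\Delta(A)\le1+o(1).$$
By (A3), $\tau\le\eta+2\Delta/\delta$. So at some depth the left side of (1) has expectation at most $\eta+4/(\gamma\delta h)$. Choose $\eta$ and then $h$ to make this at most $\zeta^3$, and use Markov's inequality. ∎

Consider a node $A$ that is split. A bipartition of its in-bag points is a *rival for $j$ at $A$* if $j\in\Theta_A$ and one of the following holds:

- its gain exceeds that of the split;
- the gains are equal and $j$ is no later in $\Theta_A$ than the splitting variable.

A *chain* is a path $A_1\supset\dots\supset A_r$ of split nodes, together with their splits. For $j>s$, let $r_j$ be the probability that a uniform ordering of the in-bag points of $A_1$ induces, at some node of the chain, a cut that is a rival for $j$.

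**Lemma 2.** *W.h.p., every chain of the tree satisfies $\sum_{j>s}r_j\le10N_{A_1}L$.*

*Proof.* Condition on everything except the noise variables. A possible chain with $N_{A_1}=k$ is specified by $A_1$, the last node containing each point, the splitting variables and the last bipartition. There are at most $n^kk^kp^k2^k\le e^{3kL}$ of them.

For a fixed chain, the events "the actual ordering of variable $j$ induces a rival" are independent, with probabilities $r_j$. If the chain occurs in the tree, this event can hold only for variables used on the chain, so for at most $k$ variables. By an exponential Markov inequality, this has probability at most $\exp(k-\frac12\sum_jr_j)$. The lemma thus fails with probability at most $\sum_{k\ge1}e^{3kL+k-5kL}=o(1)$. ∎

Call a node *settled* if its in-bag responses lie in an interval of length $\varepsilon$. The next two lemmas are proved in Appendices C and D.

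**Lemma 3.** *W.h.p., the tree has a rooted subtree $\mathcal S$ with $O(nL^{-1/16})$ splits whose unsettled leaves have total weight $o(n)$.*

Fix a Borel set $D\subset\mathbb R^s$. Add to $\mathcal S$ the splits that create $\Pi$, and divide each resulting leaf according to whether $\mathbf z\in D$. Let $\mathcal B$ be the partition of the pooled sample so obtained.

**Lemma 4.** *With probability at least $1-\zeta-o(1)$,*
$$\sum_{B\in\mathcal B}|N_B-N'_B|\le\big(2\sqrt{(1+C_0)\zeta}+o(1)\big)\,n .$$

### B.3. End of the proof

In a settled node, all responses and predictions lie in one interval of length $\varepsilon$. Let $\omega$ be the modulus of continuity of $\varphi$. Comparing the two samples on each $B\in\mathcal B$ gives
$$\Big|\sum_{\text{test}}\mathbf 1_D(\mathbf z)\varphi(T(\mathbf x))-\sum_{\text{in-bag}}\mathbf 1_D(\mathbf Z_i)\varphi(Y_i)\Big|\le\|\varphi\|_\infty\Big(\sum_B|N_B-N'_B|+o(n)\Big)+2n\,\omega(\varepsilon).$$
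The $o(n)$ term accounts for the unsettled leaves.

The test points are independent of $T$, and the distinct in-bag observations are an i.i.d. sample. Divide by $N$, apply Chebyshev's inequality to each sum, and let $\varepsilon,\zeta\to0$. This proves the theorem for $\psi=\mathbf 1_D$. Approximation by simple functions gives the general case. ∎

## Appendix C. Proof of Lemma 3

Put $G=L^{1/2}$ and $v=L^{-1/8}$. Descend from the root and stop at the first node of one of the following types, tested in this order:

- *small*: $W_A<L^5$;
- *quiet*: $V_A<v$;
- *heavy*: $\sum_{i\in A}w_i^2e^{w_i}>W_A\log L$;
- *slow*: its split has gain less than $G$.

The gains sum to at most $n$, so at most $n/G$ nodes lie above the stopping nodes. Since $\mathbb E[w_i^2e^{w_i}]$ is bounded, the heavy stopping nodes have total weight $o_P(n)$.

### C.1. Slow nodes have total weight $o_P(n)$

Condition on everything except the noise variables, and fix an in-bag point. We show that its path stops at a slow node with probability $o(1)$, uniformly in these choices.

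Fix $j>s$. Erase $j$ from all lists and follow the point in the resulting tree until it stops, through nodes $A_0\supset\dots\supset A_r$. This *reduced path* is independent of the values $\xi_i$ of variable $j$, which we may take to be uniform on $(0,1)$. Condition on it. Let $\mathcal A$ consist of its nodes that are not small, quiet or heavy.

**A maximal inequality.** For $b\in\{0,1\}$, put
$$F_b(A,u)=\sum_{i\in A}w_iY_i^b(\mathbf 1\{\xi_i\le u\}-u).$$
We claim that, with probability $1-o(1)$,
$$|F_b(A,u)|\le(\log L)^2\big(1+\sqrt{u(1-u)W_A}\big)\quad\text{for all }A\in\mathcal A,\ u\in(0,1),\ b\in\{0,1\}.\tag{2}$$

By symmetry, take $u\le1/2$. Group the pairs $(A,u)$ by dyadic ranges of $W_A$ and of $u$, with a last range $(0,u_0]$ in which $u_0\le1/n$. There are $O(L^2)$ groups. Let $A^*$ and $u_0$ be the largest node and value in a group.

For fixed $A$, the process $F_b(A,u)/(1-u)$ is a martingale in $u$. Enlarging $A$ along the path adds independent centred terms. Two applications of Doob's $L^2$ inequality give, for $|\lambda|\le1$,
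$$\mathbb E\sup_{A,u}\exp\Big(\lambda\frac{1-u_0}{1-u}F_b(A,u)\Big)\le16\,\mathbb Ee^{\lambda F_b(A^*,u_0)}\le16\exp\Big(u_0\lambda^2\sum_{i\in A^*}w_i^2e^{w_i}\Big).$$
For $\lambda=\pm(1+\sqrt{u_0W_{A^*}})^{-1}$, this is at most $16L$, because $A^*$ is not heavy. So (2) fails with probability $O(L^3e^{-c(\log L)^2})$ for some $c>0$, which proves the claim.

For $S=\{i\in A:\xi_i\le u\}$, we have
$$W_S=uW_A+F_0,\qquad\sum_{i\in S}w_i(Y_i-\bar Y_A)=F_1-\bar Y_AF_0 .$$
Suppose that (2) holds at some $u\le1/2$. Then $W_{A\setminus S}\ge W_A/3$. If $uW_A\ge16(\log L)^4$, then $W_S\ge uW_A/2$. Otherwise $W_S=O((\log L)^4)$, and we use $\Gamma_A(S)\le3W_S$. In both cases
$$\Gamma_A(S)=O((\log L)^4)<G.\tag{3}$$
The case $u>1/2$ is symmetric. Under (2), the true path thus equals the reduced path. Hence $j$ is used above the true stopping node with probability $o(1)$.

**A balanced cut.** Let $E_j$ be the event that $A_r$ is slow in the reduced tree and $j\in\Theta_{A_r}$. Assume that it holds. Write $W=W_{A_r}$ and $d_i=Y_i-\bar Y_{A_r}$. Since $A_r$ is not heavy, $w_i\le2L$ on $A_r$.

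Reveal which $\xi_i$ lie in $(1/3,2/3)$, and reveal the values of all the others. With probability at least $1/2$, the revealed data have two properties:

- inequality (2) holds for all $u\notin(1/3,2/3)$;
- the middle points of $A_r$ satisfy $\sum w_i^2d_i^2\ge vW/4$.

The second follows from Chebyshev's inequality, since each term is at most $4L^2$ and the sum over all of $A_r$ is at least $vW\ge L^{39/8}$.

Given such data, the cut at $1/2$ has $\sum_Sw_id_i$ equal to a constant plus $\frac12\sum\epsilon_iw_id_i$, where the $\epsilon_i$ are independent signs on the middle points. Divide these points into $R=\lceil32G/v\rceil$ blocks, each with $\sum w_i^2d_i^2\ge vW/(8R)$. By the Paley–Zygmund inequality, each block sum exceeds half its standard deviation with probability at least $3/32$. Therefore
$$\mathbb P\Big(\sum\epsilon_iw_id_i\ge\sqrt{GW}\Big)\ge(3/32)^R\ge p^{-1/2},$$
because $R=o(L)$. By symmetry, the cut at $1/2$ has gain at least $G$ with at least this probability.

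In that event the true path uses $j$ at one of $A_0,\dots,A_r$, and its first use has gain at least $G$. By (3), this cut lies in $(1/3,2/3)$. By (2) at $1/3$ and $2/3$, each side has at least a quarter of the weight of the node. A path contains at most $4L$ such balanced splits. Summing over $j$ gives
$$\sum_{j>s}\mathbb P(E_j)\le8L\sqrt p .$$

If the true path stops at a slow node, each noise variable in its list is either used above it or satisfies $E_j$. So $(q-s)\,\mathbb P(\text{slow})\le o(p)+8L\sqrt p$. Since $q\ge\gamma p$, the probability tends to zero.

### C.2. Quiet nodes

**Continuous response.** We show that the quiet stopping nodes have total weight $o_P(n)$. There are at most $n/L^5$ of them. Keep only the splits that separate two of them. This gives a grid partition with at most $n/L^5$ cells, each containing one quiet node.

Fix $\theta>0$. For large $n$, Chebyshev's inequality shows that half the weight of each quiet node has responses in one interval $[k\theta,(k+2)\theta]$. Consider all sets obtained from such a partition by attaching one interval to each cell. There are $e^{O(n/L^4)}$ of them, and each has probability at most $2C_0\theta$. By (U), used as in Lugosi and Nobel (1996), the total weight is at most $4C_0\theta n+o_P(n)$. Since $\theta$ is arbitrary, the claim follows.

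**Finite response.** We show that the whole subtree below a quiet node of weight $W$ has $O(\sqrt v\,W)$ splits. Let $d$ be the smallest gap between response values, and let $y_0$ be the value closest to the mean of the node. Call the points with other values *exceptional*. Their total weight is $b\le4vW/d^2$. Put $k=v^{-1/2}$.

At most $W/k$ splits have two sides of weight greater than $k$. At most $bk$ splits have a side of weight at most $k$ containing an exceptional point, because one point lies in at most $k$ such sides.

Any other split, at a node $A$, has a side $S$ of weight at most $k$ with no exceptional point. We claim that the exceptional fraction $\phi$ of the weight of $A$ is at least $d/(4k)$. Suppose not. Then $|\bar Y_A-y_0|\le\phi$ and $W_A\ge1/\phi\ge4k$, so
$$\Gamma_A(S)=(\bar Y_A-y_0)^2\frac{W_SW_A}{W_A-W_S}\le2k\phi^2<\frac{d^2}{8k}.$$
This gain is positive, since along any variable some cut of an impure node has positive gain.

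Extend $S$ by the next point along the splitting variable. If that point is not exceptional, the displayed gain increases. If it is exceptional and has weight $w$, the new gain is at least
$$\frac{(wd-(k+w)\phi)^2}{k+w}\ge\frac{d^2}{8k}.$$
Both cases contradict the choice of the split, which proves the claim.

The maximal nodes with $\phi\ge d/(4k)$ have total weight at most $4kb/d$, so they contain at most that many splits. The three counts add up to $O(\sqrt v\,W)$.

### C.3. Small nodes

Work on the event of Lemma 2, and put $\kappa=\lfloor\log p/(10\log L)\rfloor$. At a split node with $W_A<L^5$, no set $S$ of at most $\kappa$ in-bag points has a larger gain than the split. Otherwise at least $q-s$ variables would have $r_j\ge N_A^{-\kappa}\ge p^{-1/2}$, contrary to Lemma 2.

Put $d_i=Y_i-\bar Y_A$. Every set $F\subset A$ has a subset with gain at least
$$\frac{\sum_{i\in F}w_id_i^2}{2(1+\log W_A)} .$$
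To see this, suppose that the positive $d_i$ carry half of the sum. List them with multiplicity as $d_{(1)}\ge d_{(2)}\ge\cdots$. The set $\{i\in F:d_i\ge d_{(k)}\}$ has gain at least $kd_{(k)}^2$. Divide by $k$ and sum over $k$.

Take for $F$ the $\min(\kappa,N_A)$ points with the largest $w_id_i^2$. The gain $\Gamma_A$ of the split then satisfies, for some $c>0$,
$$\Gamma_A\ge\frac{c}{\log L}\min\Big(1,\frac\kappa{N_A}\Big)W_AV_A.\tag{4}$$

An unsettled small node has $W_AV_A\ge\varepsilon^2/2$, so $V_A\ge v'=\varepsilon^2/(2L^5)$. Consider the potential $W_A\log(1+V_A/v')$. By concavity, splitting an unsettled node lowers its total by at least $\Gamma_A/(2V_A)$. When $N_A>\kappa$, this is at least $c\kappa/(2\log L)$ by (4). The total over the small stopping nodes is $O(n\log L)$. Hence there are $O(n(\log L)^3/L)$ unsettled split nodes with $N_A>\kappa$ in their subtrees.

When $N_A\le\kappa$, the split is optimal among all bipartitions. Each response is then at least as close to the mean of its own side as to the other mean, so the split separates low responses from high ones. Below such a node, at most $1/\varepsilon$ nodes of each depth are unsettled. By (4), all nodes are settled after $O((\log L)^2)$ further levels.

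A maximal unsettled node with $N_A\le\kappa$ is either a stopping node or a child of one of the nodes just counted. So the small subtrees contain $O(n(\log L)^2/G)$ unsettled split nodes in all.

### C.4. The subtree

Let $\mathcal S$ consist of the following splits:

- those above the stopping nodes;
- those at unsettled nodes in the small subtrees;
- for a finite response, those in the quiet subtrees.

Their number is $O(nL^{-1/16})$. An unsettled leaf of $\mathcal S$ is a heavy or slow stopping node, a quiet one in the continuous case, or a leaf of weight at most $n_0$. Each class has total weight $o_P(n)$. ∎

## Appendix D. Proof of Lemma 4

We use a weighted union bound, in the spirit of the coding arguments of Barron and Cover (1991). The weights are chosen so that a greedy split costs very little.

### D.1. A reference model

Fix a deterministic partition $\Pi$ given by a grid tree of depth at most $h$ and satisfying (1). Let $Q$ be the law obtained when the response of an in-bag point in a cell $C$ is drawn from the density $(g(\cdot\mid C)+\zeta)/(1+\zeta)$. Let $\Lambda$ be the likelihood ratio of the true law with respect to $Q$. Writing $g=g(\cdot\mid\mathbf z)$ and $g_C=g(\cdot\mid C)$, we have
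$$\frac{g^2}{g_C+\zeta}\le g+\frac{C_0}\zeta|g-g_C| .$$
Together with (1), this gives, under the true law,
$$\mathbb E\Lambda\le\big((1+\zeta)(1+C_0\zeta)\big)^n\le e^{(1+C_0)\zeta n}.\tag{5}$$

Under $Q$, condition on the weights, the responses, the lists and the cell of each pooled point. The predictor vectors are then independent, and identically distributed within each cell. The core block and the individual noise variables remain mutually independent.

### D.2. Records

Put $K=L^2$. A *record* starts with the cells of $\Pi$, viewed as pending sets of pooled points. At each step it treats a pending set $A$ with the largest $N_A$, ties being broken by a fixed rule. It ends when no set is pending.

A step chooses a subset $S\subset A$, and has an *event* and a *cost*. It is of one of four kinds. The first three are splits: they name a variable $j\in\Theta_A$, both $S$ and $A\setminus S$ contain in-bag points, and both become pending.

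1. *Thick split*: $|S|>K$ and $|A\setminus S|>K$. The event is that $S$ consists of the lowest points of $A$ in variable $j$. The cost is $p(n+1)^2$.
2. *Thin core split*: $j\le s$ and $|S|\le K$. The step also names a side, lower or upper. The event is that $S$ consists of the extreme points of $A$ on that side. The cost is $2s(K+1)^2$.
3. *Thin noise split*: $j>s$ and $|S|\le K$. This kind is described below.
4. *Stop*. The event is that $S$ is the set of points of $A$ with $\mathbf z\in D$. The cost is $(|A|+1)^2$.

The *score* of a step is $1/(4\cdot\text{cost}\cdot H)$, where $H$ is the hypergeometric probability
$$H=\binom{N_A}{N_S}\binom{N'_A}{N'_S}\Big/\binom{|A|}{|S|}.$$

**Windows.** The *class* of a set is $\lfloor4K\log N_A\rfloor$. If a child has the class of its parent, it has at least $3K$ in-bag points and its sibling has a lower class. The maximal connected families of one class are therefore paths $A_1\supset A_2\supset\cdots$, which we call *windows*. Put $R_t=A_t\setminus A_{t+1}$. A record treats a whole window before any set of lower class below it. Within a window,
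$$\binom{N_{A_\rho}}k\le2\binom{N_{A_t}}k\qquad(\rho\le t,\ k\le\min(K,N_{A_t})).\tag{6}$$
Indeed, for $\rho<t$ we have $N_{A_t}\ge3K$ and $N_{A_\rho}\le(1+\frac1{3K})N_{A_t}$, so the ratio is at most $(1+\frac1{2K})^K$.

**Thin noise splits.** Suppose that the current set is $A_t$. Let $\rho_0$ be one plus the last earlier index at which $j$ was used in this window, or $1$ if there is none. The step names $j$, a side, $S$, and an index $\rho\in[\rho_0,t]$. We describe the lower side, the upper side being symmetric.

The event is that $S$ consists of the lowest points of $A_\rho$ in variable $j$ and that, if $\rho>\rho_0$, some point of $R_{\rho-1}$ lies below the highest point of $S$.

The step is allowed only if the in-bag part $S^\circ$ of $S$ is not a rival for $j$ at any of $A_\rho,\dots,A_{t-1}$. Here rivals are defined relative to the recorded splits.

Put $\beta_{j,\rho}=1$ if $\rho=1$ or if $j$ was used at $A_{\rho-1}$. Otherwise put $\beta_{j,\rho}=\min(1,K|R_{\rho-1}|/|A_\rho|)$. For an allowed step $e$, define
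$$\pi(e)=\beta_{j,\rho}\Big/\binom{|A_\rho|}{|S|},\qquad\mu(e)=\pi(e)/H(e).$$
Let $\mu^+(e)$ be the sum of $\mu(e')$ over the allowed thin noise splits $e'$ of $A_t$ that are rivals of $e$, including $e$ itself. The cost of $e$ is $(1+\mu^+(e))^2$.

For the other three kinds, put $\pi(e)=1/\binom{|A|}{|S|}$.

### D.3. The union bound

Let $\Xi$ be the sum, over all complete records whose events all hold, of the product of their scores. We prove that
$$\mathbb E_Q\Xi\le1.\tag{7}$$

We first show that the event of a step has probability at most $\pi(e)$, given the earlier events of the record. Each event concerns the core block or one noise variable, and these are independent.

Earlier events on the core block are invariant under permutations of the points of the current set. The core vectors of that set are thus exchangeable, which gives the bound for stops and for all core splits.

Now take a noise variable $j$ at $A_t$. We claim that the earlier events on $j$ are invariant under permutations of $A_{\rho_0}$. The event of a step at a node $A'_{t'}$ of any window is invariant under permutations within each of the following sets:

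- either child of $A'_{t'}$;
- each $R'_u$ with $u<t'$;
- the complement of $A'_1$.

If the earlier step is in the current window, then $t'<\rho_0$ and $A_{\rho_0}$ lies in a child of $A'_{t'}$. If it is in another window, that window is either disjoint from the current one or above it, since windows below are treated later. In each case $A_{\rho_0}$ lies in one of the listed sets. This proves the claim.

The ordering of $A_{\rho_0}$ by variable $j$ is therefore conditionally uniform. This gives the bound for thick splits. For a thin split, $S$ is lowest in $A_\rho$ with probability $1/\binom{|A_\rho|}{|S|}$. Given this, when $\rho>\rho_0$, each point of $R_{\rho-1}$ falls below the top of $S$ with probability $|S|/(|A_\rho|+1)$. This gives $\pi(e)$.

Next, the sum of $\pi(e)\cdot\text{score}(e)$ over the possible next steps of each kind is at most $1/4$. For kinds 1, 2 and 4, the sum of $\pi/H$ over sets with given $(N_S,N'_S)$ is at most one. The cost bounds the number of choices of these counts, the variable and the side. For kind 3, rivalry is a total preorder, so
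$$\sum_e\frac{\mu(e)}{(1+\mu^+(e))^2}\le\int_0^\infty\frac{dx}{(1+x)^2}=1 .$$
Summing over the steps of a record, from last to first, proves (7).

By (7), $\mathbb E[\Xi/\Lambda]\le1$ under the true law. There are $e^{O(L)}=e^{o(n)}$ partitions $\Pi$. By Markov's inequality and (5), w.h.p. all those that satisfy (1) have
$$\log\Xi\le\big((1+C_0)\zeta+o(1)\big)n.\tag{8}$$

### D.4. The cost of the true tree

Work on the events of Lemmas 1–3, and take for $\Pi$ the partition of Lemma 1. The splits of $\mathcal S$ below $\Pi$, followed by stops, form a record.

For a thin noise split, choose the smallest $\rho\ge\rho_0$ for which $S$ is extreme in $A_\rho$ on the given side. Its event then holds. The step is allowed: at each of $A_\rho,\dots,A_{t-1}$, the set $S^\circ$ is an actual cut along $j$, and $j$ was not used there.

Fix a window, and let $\mu_t^+$ be the value of $\mu^+$ for its step at $A_t$, or $0$ if that step is of another kind. We bound $\sum_t\mu_t^+$.

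Fix $j$, a side, $\rho$, and an in-bag set $S^\circ$ of size $k$. These data contribute to at most one $\mu^+_t$, because $t$ must be the first index $\ge\rho$ at which $S^\circ$ is a rival for $j$. Summing over the test part of $S$, of size $k'$, and using (6), the contribution is at most
$$\beta_{j,\rho}\sum_{k'\le K-k}\frac{\binom{|A_t|}{k+k'}}{\binom{|A_\rho|}{k+k'}\binom{N_{A_t}}{k}}\le\frac{2K\beta_{j,\rho}}{\binom{N_{A_\rho}}k}.$$

Now fix only $j$, the side and $\rho$. The sum of $1/\binom{N_{A_\rho}}{|S^\circ|}$ over the contributing sets is the expected number of them that are extreme segments of a uniform ordering of the in-bag points of $A_\rho$. There are at most $K$ such segments. If one exists, the ordering induces a rival for $j$ in the window. The sum is thus at most $Kr_j$, where $r_j$ refers to the chain of splits of the window.

Let $u_j$ be the number of uses of $j$ in the window. The inequality $\min(1,x)\le2\log(1+x)$ and a telescoping sum give
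$$\sum_\rho\beta_{j,\rho}\le1+u_j+2K\log(2n).$$
Since $r_j\le1$ and $\sum_ju_j\le N_{A_1}$, Lemma 2 yields
$$\sum_t\mu_t^+\le4K^2\sum_{j>s}r_j\big(1+u_j+2K\log(2n)\big)=O(K^3L^2N_{A_1}).$$

Windows of the same class are disjoint, and there are $O(KL)$ classes. So the values $\mu^+$ of the whole record sum to $nL^{O(1)}$.

We can now add the logarithms of the costs.

- There are at most $2n/K$ thick splits, which contribute $O(nL/K)=o(n)$.
- There are at most $m=O(nL^{-1/16})$ other steps. Thin core splits contribute $O(m\log L)$.
- Thin noise splits and stops have costs $(1+x)^2$, where the values $x$ sum to $nL^{O(1)}$. By Jensen's inequality they contribute at most $2m\log(1+nL^{O(1)}/m)=O(m\log L)$.

The total, including the factors $4$, is $o(n)$. Hence
$$\log\Xi\ge-\sum_{\text{steps}}\log H-o(n).\tag{9}$$

### D.5. End of the proof

We can write $H=\binom{|S|}{N_S}\binom{|A\setminus S|}{N_{A\setminus S}}/\binom{|A|}{N_A}$, so the product telescopes:
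$$\prod_{\text{steps}}H=\prod_{B\in\mathcal B}\binom{|B|}{N_B}\Big/\prod_{C\in\Pi}\binom{|C|}{N_C}.$$
By (U), $N_C-N'_C=o(n)$ for each of the at most $2^h$ cells. The denominator is therefore at least $2^{2N}e^{-o(n)}$. For nonempty $B$, Hoeffding's inequality gives
$$\binom{|B|}{N_B}\le2^{|B|}\exp\Big(-\frac{(N_B-N'_B)^2}{2|B|}\Big).$$
Since $\sum_B|B|=2N\le2n$, inequality (9) and the Cauchy–Schwarz inequality give
$$\log\Xi\ge\frac1{4n}\Big(\sum_{B\in\mathcal B}|N_B-N'_B|\Big)^2-o(n).$$
Comparison with (8) proves the lemma. ∎
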